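\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{The sharp Freiman--Ruzsa theorem for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group of exponent $r$ with $|A+A|\le K|A|$, and let $\spn A$ be the subgroup generated by $A-A$. We determine the supremum of $|\spn A|/|A|$ exactly, for every $r\ge3$ and every real $K$ larger than an absolute constant, and up to an absolute constant factor for all $r$ and $K$. We prove that $|\spn A|\le r^{2K-2}|A|/(2K-1)$ whenever $r\ge 3$ and either $r$ or $K$ is large, and we find the cases of equality. The best previous bound for general $r$ was $r^{(2+o(1))K}|A|$. The main step is a structure theorem, new also in $\F_2^n$: if $|\spn A|\ge r^{(1+\eps)K}|A|$, then $A$ is dense in a union of $O(K/\eps)$ cosets of one subgroup. The threshold $r^K$ is best possible.
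\end{abstract}

\maketitle

\section{Introduction}

For a finite nonempty subset $A$ of an abelian group, let $\spn A$ be the subgroup generated by $A-A$, and put
\[
\sigma(A)=\frac{|A+A|}{|A|},\qquad \rho(A)=\frac{|\spn A|}{|A|}.
\]
Throughout, $r\ge2$ is an integer, $\Z_r=\Z/r\Z$, and $A$ lies in an abelian group of exponent dividing $r$. For real $K\ge1$ let
\[
F(r,K)=\sup\{\rho(A):\sigma(A)\le K\},\qquad t=\lfloor 2K\rfloor-2,\qquad \theta=2K-2-t\in[0,1).
\]
A \emph{coset simplex} of dimension $t$ is a union $A$ of $t+1$ cosets of a finite subgroup $H$ such that $\spn A/H\cong\Z_r^t$. An example is $\{0,e_1,\dots,e_t\}\subseteq\Z_r^t$. A coset simplex has $\sigma(A)\le (t+2)/2\le K$, so
\begin{equation}\label{simplex}
F(r,K)\ge \frac{r^t}{t+1}.
\end{equation}

\subsection*{Previous results}
Ruzsa \cite{Ru} proved $F(r,K)\le K^2r^{K^4}$ and conjectured $F(r,K)\le r^{O(K)}$. Green and Ruzsa \cite{GR06} improved his bound to $K^2r^{2K^2-2}$. The best results known are as follows.

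\begin{itemize}
\item \emph{Exponent $2$.} Green and Tao \cite{GT} proved $F(2,K)=2^{2K+O(\sqrt K\log K)}$, and Konyagin \cite{Ko} improved the error term. Even-Zohar \cite{EZ} then found $F(2,K)$ exactly. It is $\Theta(2^{2K}/K)$.
\item \emph{Odd prime exponent.} Even-Zohar and Lovett \cite{EL} proved $F(p,K)\le p^{2K-2}/(2K-1)$ for $K\ge8$. This is exact when $2K$ is an integer. They left composite exponents open.
\item \emph{General exponent.} Jing, Kong and Roy \cite{JKR} recently proved Ruzsa's conjecture in the form $F(r,K)\le r^{(2+o(1))K}$. Their argument gives $r^{2K+(\log 2K)^{O(1)}}$, and they raise the question of sharp control of the error term. As they report, Fox and Pham independently announced the bound $r^{(2+o(1))K}$ in 2024.
\end{itemize}
A tight bound for odd prime powers was announced in \cite{JR}. However, \cite[\S1.2]{JKR} reports an error in an earlier manuscript of the same authors, and \cite{JKR} lists only prime exponents as previously settled.

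\subsection*{New results}
Our first theorem removes the error term from the exponent.

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $r\ge2$ and $K\ge1$ we have $r^t/(t+1)\le F(r,K)\le Cr^t/(t+1)$.
\item[(b)] Let $r\ge3$ and $\max(r,K)\ge C$. If $|A+A|\le K|A|$, then
\[
|\spn A|\le \frac{r^{2K-2}}{2K-1}\,|A|.
\]
Equality holds if and only if $2K$ is an integer and $A$ is a coset simplex of dimension $2K-2$.
\end{enumerate}
\end{theorem}

Some restriction is needed in (b), since the inequality fails for $r=3$, $K=7/4$; see \cite{EL}.

For large $K$ we determine $F(r,K)$ completely. Call $(r,K)$ \emph{exceptional} if $r$ is even and $K\ge\frac{t+3}2-\frac1{t+2}$. Put
\[
\tau=t\Big(\frac{t+3}{2}-K\Big).
\]
Call a pair $(s,q)$ of positive integers \emph{admissible} if $q$ divides a power of $r$ and $(K-2)s+1\ge\tau q$. Define
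\[
\mu=\mu(r,K)=\inf\Big\{\frac{2s-1}{q}:(s,q)\text{ admissible}\Big\}.
\]
Since $\tau\le t/2\le K-1$, the pair $(1,1)$ is admissible, and $0\le\mu\le1$.

\begin{theorem}\label{T2}
There is an absolute constant $K_0$ such that for all $r\ge3$ and all real $K\ge K_0$,
\[
F(r,K)=
\begin{cases}
\dfrac{4K\,r^t}{(t+1)(t+4)}&\text{if $(r,K)$ is exceptional,}\\[3mm]
\dfrac{2K\,r^t}{t(t+3)+2\mu}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

When $2K\notin\Z$ this is new even for prime $r$. Both theorems rest on the following description of sets with large span, which to our knowledge is new for every $r$, including $r=2$.

\begin{theorem}\label{T3}
There are absolute constants $K_0$ and $\eps_0>0$ such that the following hold. Let $r\ge2$, $K\ge K_0$, $K^{-1/5}\le\eps\le1$ and $\sigma(A)\le K$.
\begin{enumerate}
\item[(a)] If $\rho(A)\ge r^{(1+\eps)K}$, then $A$ is covered by at most $20K/\eps$ cosets of a subgroup of order at most $8|A|/(\eps K)$.
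\item[(b)] If $\eps\le\eps_0$ and $\rho(A)\ge r^{(2-\eps)K}$, then there is a subgroup $H\le\spn A$ such that $A$ meets $(2+O(\eps))K$ cosets of $H$ and $|A+H|\le(1+O(\eps))|A|$.
\end{enumerate}
\end{theorem}

The polynomial Freiman--Ruzsa theorem \cite{GGMT} covers any set of doubling $K$ by cosets of total size $(2K)^{O_r(1)}|A|$. In (a) the total size is $O(\eps^{-2}|A|)$. Example~\ref{ex} shows that the threshold $r^K$ in (a) cannot be lowered.

We have not computed $C$ or $K_0$, so for prime exponent we do not recover the explicit range $K\ge 8$ of \cite{EL}. Implied constants are absolute unless indicated, and $o(1)$ terms tend to zero as $K\to\infty$, uniformly in $r$ and $A$.

\subsection*{Method}
As in \cite{JKR}, we use a theorem of Sanders to map $A$ onto a small spanning subset of some $\F_p^n$, and we study the level sets of this map. At that point \cite{JKR} applies the known finite field bound. We instead prove a stability statement, Lemma~\ref{key}. It shows that points of $A$ which do not lie above a basis vector contribute about twice as much to $|A+A|$ as the points of a simplex do. Kneser's theorem, applied to the fibres above the basis vectors, then produces the subgroup in Theorem~\ref{T3}. Modulo that subgroup, the extremal problem can be solved exactly.

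\section{Tools}

We use the following published results. For the first three see \cite{TV}.

\smallskip
\noindent\emph{Kneser's theorem.} If $X,Y$ are finite nonempty sets and $H$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X+H|+|Y+H|-|H|$. In $\F_p$ this gives the Cauchy--Davenport inequality $|X+Y|\ge\min(p,|X|+|Y|-1)$.

\smallskip
\noindent\emph{The Pl\"unnecke--Ruzsa inequality.} If $\sigma(A)\le K$, then $|kA-lA|\le K^{k+l}|A|$.

\smallskip
\noindent\emph{Freiman's lemma.} If a finite set $T\subseteq\R^n$ has affine dimension $d$, then $|T+T|\ge(d+1)|T|-\binom{d+1}2$.

\smallskip
\noindent\emph{Sanders' theorem} \cite[Theorem 1.1]{Sa}. If $\sigma(A)\le K$, then $2A-2A$ contains a set $H_0+P$ of size at least $\exp(-O(\log^7 2K))|A|$, where $H_0$ is a subgroup and $P$ is a generalised arithmetic progression of dimension $O(\log^6 2K)$.

\smallskip
\noindent\emph{The Green--Ruzsa theorem, in $2$-proper form} (\cite[Theorem 1.1]{GR07} combined with \cite[Corollary 1.18]{TV08}). If $\sigma(A)\le K$, then a translate of $A$ lies in a set
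\[
\{h+n_1v_1+\dots+n_mv_m: h\in H_0,\ |n_i|\le N_i\}
\]
of size $O_K(|A|)$, where $H_0$ is a subgroup and the sums $h+\sum n_iv_i$ with $h\in H_0$ and $|n_i|\le2N_i$ are all distinct.

\smallskip
We also use level sets, as in \cite[Proposition 1.1]{JKR}. Let $\pi:G\to V$ be a homomorphism and let $X,Y\subseteq G$ be finite. For integers $s\ge1$ put $X_{(s)}=\{v:|X\cap\pi^{-1}(v)|\ge s\}$. Above every point of $X_{(s)}+\pi(Y)$ there are at least $s$ points of $X+Y$. Hence, for every $U\subseteq V$,
\begin{equation}\label{level}
|X|=\sum_s|X_{(s)}|,\qquad
|(X+Y)\setminus\pi^{-1}(U)|\ge\sum_s\big|(X_{(s)}+\pi(Y))\setminus U\big|.
\end{equation}
In particular,
\begin{equation}\label{level2}
\sigma(A)\le K\quad\Longrightarrow\quad |T_0+\pi(A)|\le K|T_0|\ \text{ for some nonempty }T_0\subseteq\pi(A).
\end{equation}

Finally, if a finite abelian group of exponent dividing $r$ has minimal number of generators $m$, then it has order at most $r^m$, and it surjects onto $\F_p^m$ for some prime $p$.

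\section{Small spanning sets in $\F_p^n$}

In this section $p$ is any prime and $L\ge2$ is an integer. For $I\subseteq[n]=\{1,\dots,n\}$ write
\[
E_I=\{e_i:i\in I\},\qquad P_I=\{e_i+e_j:i,j\in I,\ i\ne j\}.
\]
The first lemma adapts a counting argument of Green and Tao \cite{GT}, using the compressions of \cite{EL}.

\begin{lemma}\label{expand}
If $T\subseteq\F_p^n$, $|T|\le2^L$ and $B\subseteq P_{[n]}$, then $|T+B|\ge|T||B|/(9L^2)$.
\end{lemma}

\begin{proof}
Order $\F_p$ as $0<1<\dots<p-1$. The compression $C_i$ replaces the intersection of a set with each line parallel to $e_i$ by the initial segment of that line of the same size. The Cauchy--Davenport inequality, applied to each pair of lines, gives $C_iT+C_iB\subseteq C_i(T+B)$. A compression that changes a set decreases the total of the coordinates of its elements. So, after finitely many compressions, we may assume that $T$ and $B$ are downsets in the coordinatewise order. The new $B$ consists of $0/1$ vectors with at most two ones, because these vectors form a downset. Each element of $T$ has at most $L$ nonzero coordinates, because $|T|\le 2^L$.

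For $x\in T$ and $b\in B$, the coordinatewise maximum $z=x\vee b$ equals $x+b'$ for some $b'\le b$. So $z\in T+B$, and $z$ has at most $L+2$ nonzero coordinates. The support of $b$ lies in that of $z$. Given $z$ and a vector $b$ with $j$ ones, there are at most $2^j$ choices of $x$. So each $z$ arises from at most $1+2(L+2)+4\binom{L+2}2\le9L^2$ pairs.
\end{proof}

\begin{lemma}\label{key}
Let $K\ge1$ and $M=\lceil4L\sqrt K\rceil$. Suppose that $E_{[n]}\subseteq S\subseteq\F_p^n$, that $|S|\le2^L$, and that $|T_0+S|\le K|T_0|$ for some nonempty $T_0\subseteq S$.
\begin{enumerate}
\item[(a)] There is a subspace $W$ with $\dim W<M$ and the following property. If $(e_i)_{i\in I}$ is linearly independent modulo $W$ and $T\subseteq S\setminus(W+E_I)$, then
\[
|(T+E_I)\setminus(W+P_I)|\ge(|I|-3ML)|T|.
\]
\item[(b)] For all $I\subseteq[n]$ and $T\subseteq S$ we have $|T+E_I|\ge(\frac12|I|-4ML)|T|$.
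\end{enumerate}
\end{lemma}

\begin{proof}
Call $y\in\F_p^n$ \emph{rich} if $y+e_i\in S$ for at least $2M$ indices $i$. Let $W$ be the linear span of the rich vectors.

Suppose that there are linearly independent rich vectors $y_1,\dots,y_M$. Extend them to a basis using $n-M$ of the $e_i$. For each $a\in[M]$, at least $M$ of the chosen $e_i$ satisfy $y_a+e_i\in S$. Thus $S$ contains at least $M^2$ sums of two distinct vectors of the new basis. Lemma~\ref{expand}, applied in that basis, gives $|T_0+S|\ge M^2|T_0|/(9L^2)>K|T_0|$, a contradiction. Hence $\dim W<M$.

We prove the inequality in (a) by induction on $|T|$, the empty set being trivial. There are $x\in T$ and $J\subseteq[n]$ with $|J|\le L$ such that no other element of $T$ agrees with $x$ on all coordinates in $J$. This is the standard halving argument: choose a nonconstant coordinate, keep only the elements taking the least frequent of the values that occur there, and repeat until one element remains.

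We count the $i\in I$ for which $x+e_i=x'+e_j$ with $x'\in T\setminus\{x\}$ and $j\in I$. Since $x'-x=e_i-e_j$, we have $i\in J$ or $j\in J$. For each $j\in I\cap J$, the vector $x-e_j$ is not in $W$, so it is not rich. Thus at most $2M-1$ indices $i$ have $x-e_j+e_i\in S$. The count is therefore at most $L+L(2M-1)=2ML$.

Next suppose that $i\in I$ and $x+e_i\in W+e_j+e_l$ with distinct $j,l\in I$. Since $x\notin W+E_I$, we have $i\notin\{j,l\}$. By independence, the congruence $x\equiv e_j+e_l-e_i\pmod W$ determines the set $\{i,j,l\}$. So this happens for at most three indices $i$.

Consequently $x+E_I$ has at least $|I|-2ML-3\ge|I|-3ML$ points lying in neither $(T\setminus\{x\})+E_I$ nor $W+P_I$. This completes the induction.

For (b), choose $I'\subseteq I$ with $|I'|\ge|I|-M$ such that $(e_i)_{i\in I'}$ is independent modulo $W$. Put $T_j=T\cap(W+e_j)$ for $j\in I'$, and $T'=T\setminus\bigcup_jT_j$. The sets $T_j+e_i$, for distinct $i,j\in I'$, lie in $W+P_{I'}$ and cover each point at most twice. Together with (a), this gives
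\[
|T+E_{I}|\ge\frac{|I'|-1}2\sum_j|T_j|+(|I'|-3ML)|T'|\ge\Big(\frac{|I|}2-4ML\Big)|T|.\qedhere
\]
\end{proof}

\section{The structure theorem}

Throughout this section $K$ is sufficiently large and $\Delta=K^{0.55}$.

\begin{proposition}\label{decomp}
Suppose that $\sigma(A)\le K$ and $\rho(A)\ge r^{\lambda K}$, where $1\le\lambda\le2$. Then there are an integer $k$ with $\lambda K-\Delta\le k\le\lambda K$, a subgroup $G_0\le\spn A$, and a partition $A=A_1\cup\dots\cup A_k\cup R$ with the following properties. Each $A_i$ is nonempty and lies in one coset of $G_0$, and
\begin{equation}\label{D1}
K|A|\ge\sum_{i<j}|A_i+A_j|+(k-\Delta)|R|.
\end{equation}
Moreover, let $H\le G_0$ be any subgroup, let $N$ be the number of cosets of $H$ that meet $A$, and put $h_i=\max_a|A_i\cap(a+H)|$. Then
\begin{equation}\label{D2}
K|A|\ge N\Big(\frac12\sum_ih_i-\Delta|H|\Big).
\end{equation}
\end{proposition}

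\begin{proof}
Translate so that $0\in A$, and put $G=\spn A$. Let $Q=H_0+P\subseteq2A-2A$ be given by Sanders' theorem, with $P$ of dimension $d=O(\log^6K)$. Put $G_1=\spn Q$. By the Pl\"unnecke--Ruzsa inequality, $|G_1|\le r^d|H_0|\le r^dK^4|A|$. The number of cosets of $G_1$ that meet $A$ is at most
\[
|A+Q|/|Q|\le K^5|A|/|Q|\le2^L
\]
for an integer $L\ge 2$ with $L=O(\log^7K)$.

We have $|G/G_1|\ge r^n$, where $n=\lfloor\lambda K-d-4\log_2K\rfloor$. So for some prime $p$ there is a surjective homomorphism $\pi:G\to\F_p^n$ that vanishes on $G_1$. The set $S=\pi(A)$ spans $\F_p^n$ and has size at most $2^L$. Choose coordinates so that $E_{[n]}\subseteq S$. By \eqref{level2}, Lemma~\ref{key} applies. Note that $4ML\le\Delta$ for large $K$.

Let $W$ be as in that lemma, and renumber so that $e_1,\dots,e_k$ give a basis of $\F_p^n/W$. Then $\lambda K-\Delta\le n-M<k\le\lambda K$. Let $\phi:G\to\F_p^n/W=\F_p^k$ be the induced map. Put
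\[
G_0=\ker\phi,\qquad A_i=A\cap\phi^{-1}(e_i),\qquad R=A\setminus\textstyle\bigcup_iA_i.
\]
Let $U=W+P_{[k]}$. The sets $A_i+A_j$ with $i<j$ are disjoint and lie in $\pi^{-1}(U)$. By \eqref{level} and Lemma~\ref{key}(a), applied to each level set of $R$, the set $R+A$ has at least $(k-3ML)|R|$ points outside $\pi^{-1}(U)$. This proves \eqref{D1}.

For \eqref{D2}, let $\bar A$ be the image of $A$ in $G/H$. Let $\bar a_i\in G/H$ be a coset containing $h_i$ points of $A_i$. By \eqref{level2}, Lemma~\ref{key} also applies to $\phi(A)\subseteq\F_p^k$. The map $\phi$ factors through $G/H$. Applying \eqref{level} to $G/H\to\F_p^k$, and Lemma~\ref{key}(b) to each level set of $\bar A$, we get
\[
|\bar A+\{\bar a_i:i\in I\}|\ge(\tfrac12|I|-\Delta)N\qquad\text{for all }I\subseteq[k].
\]
If $I=\{i:h_i\ge s\}$, then each coset counted on the left contains at least $s$ points of $A+A$. Summing over $s=1,\dots,|H|$ gives \eqref{D2}.
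\end{proof}

In the next two proofs we write $w_i=|A_i|$. Since $\eps\ge K^{-1/5}$, we have $\Delta=o(\eps^2K)$. The stabiliser of any $A_i+A_j$ is a subgroup of $G_0$, so \eqref{D2} applies to it.

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
Apply Proposition~\ref{decomp} with $\lambda=1+\eps$, and order the parts so that $w_1\le\dots\le w_k$. For $i<j$ put $\delta_{ij}=w_i+w_j-|A_i+A_j|$, so that $\delta_{ij}\le w_i$. By \eqref{D1},
\[
\sum_{i<j}\delta_{ij}\ge(k-1)(|A|-|R|)+(k-\Delta)|R|-K|A|\ge(k-\Delta-K)|A|\ge\tfrac34\eps K|A|.
\]
Call $j$ \emph{heavy} if $w_j>4|A|/(\eps K)$. There are at most $\eps K/4$ heavy indices, so the terms with $j$ heavy contribute at most $\eps K|A|/4$. As $k\le2K$, there is an index $i$ such that
\[
\sum_{j\in J}\delta_{ij}\ge\frac{\eps|A|}4,\qquad\text{where } J=\{j>i:\ j\text{ is not heavy and }\delta_{ij}>0\}.
\]
Choose $l\in J$ maximising $\delta_{il}$, and let $H$ be the stabiliser of $A_i+A_l$. Then $|H|\le|A_i+A_l|<2w_l\le8|A|/(\eps K)$. Kneser's theorem gives
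\[
\delta_{il}\le|H|-(|A_i+H|-w_i)\le h_i.
\]
For $j\in J$, the set $A_j$ meets at most $|A_i+A_j|/h_i<2w_j/h_i$ cosets of $H$. Hence $h_j\ge h_i/2\ge\delta_{ij}/2$, and so $\sum_jh_j\ge\eps|A|/8$. Now \eqref{D2} yields
\[
K\ge N\Big(\frac\eps{16}-\frac{8\Delta}{\eps K}\Big)\ge\frac{\eps N}{20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Apply Proposition~\ref{decomp} with $\lambda=2-\eps$, so that $k=(2+O(\eps))K$. Put $u=|A|/k$ and
\[
x_{ij}=|A_i+A_j|-\tfrac12(w_i+w_j)\ge\tfrac12|w_i-w_j|.
\]
By \eqref{D1},
\[
\sum_{i<j}x_{ij}+\Big(\frac k2-\Delta\Big)|R|\le\Big(K-\frac{k-1}2\Big)|A|=O(\eps k^2u).
\]
Thus $|R|=O(\eps|A|)$. By averaging, we may renumber so that $\sum_{j>1}x_{1j}=O(\eps ku)$ and $x_{12}=O(\eps u)$. Then $\sum_j|w_j-w_1|=O(\eps ku)$. It follows that $w_1$, $w_2$ and $|A_1+A_2|$ are all $(1+O(\eps))u$.

Let $H$ be the stabiliser of $A_1+A_2$. If $\eps_0$ is small, Kneser's theorem gives $|H|>\frac12|A_1+A_2|$. So $A_1+A_2$ is a single coset of $H$. Hence $|H|=(1+O(\eps))u$, and $A_1$ lies in one coset of $H$.

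Let $j>1$. If $x_{1j}<w_1/2$, then $|A_1+A_j|\le w_1+2x_{1j}<2w_1$, so $A_j$ lies in one coset of $H$ and $h_j=w_j$. Otherwise $w_j\le w_1+2x_{1j}\le4x_{1j}$. Therefore
\[
\sum_jh_j\ge\sum_jw_j-4\sum_{j>1}x_{1j}\ge(1-O(\eps))|A|.
\]
By \eqref{D2}, $N\le(2+O(\eps))K$. So $|A|\le|A+H|=N|H|\le(1+O(\eps))|A|$, and this also gives the matching lower bound for $N$.
\end{proof}

\begin{example}\label{ex}
For every positive integer $C$ there is $C'$ with the following property. For all $r\ge2$ and $K\ge C'$, some set $A$ with $\sigma(A)\le K$ and $\rho(A)\ge r^{K-C'}$ cannot be covered by $CK$ cosets of a subgroup of order at most $C|A|/K$.

To see this, put $\Lambda=2^{2C^2+1}$ and $C'=\Lambda+3$. Fix $r$ and $K$, let $V=\Z_r^m$ with $m$ large, and put $\ell=\lceil|V|/\Lambda\rceil$. The group $V$ has at most $|V|^m$ subgroups. So at most $|V|^{m+CK}2^{2C^2\ell}$ subsets of $V$ can be covered by $CK$ cosets of a subgroup of order at most $2C\ell/K$. For large $m$ this is less than $(|V|/\ell)^\ell\le\binom{|V|}\ell$. Hence some $X\subseteq V$ of size $\ell$ has no such covering.

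Put $n=\lfloor K\rfloor-\Lambda-1$ and $A=X\cup\{e_1,\dots,e_n\}\subseteq V\oplus\Z_r^n$. For large $m$ we have $|A|\le2\ell$, $|A+A|\le|V|+n\ell+n^2\le K|A|$, and $\rho(A)\ge r^n\ell/|A|\ge r^{K-C'}$. A covering of $A$ as above, by cosets of $H$, would give a forbidden covering of $X$ by cosets of $H\cap V$.
\end{example}

\section{The exact value for large $K$}

In this section $r\ge3$ and $K$ is sufficiently large. In particular $\tau>0$.

\subsection*{The lower bound in Theorem~\ref{T2}}
We first dilute, as in \cite{GT,EZ}:
\begin{equation}\label{dilute}
\sigma(A)\le K\quad\Longrightarrow\quad F(r,K)\ge\frac{K|\spn A|}{|A+A|}.
\end{equation}
Indeed, assume $0\in A$. For large $n$, choose $A'\subseteq A\times\Z_r^n$ of size $\lceil r^n|A+A|/K\rceil$ that contains $A\times\{0\}$ and all the points $(0,e_i)$. Then $\sigma(A')\le K$ and $\spn{A'}=\spn A\times\Z_r^n$. Letting $n\to\infty$ gives \eqref{dilute}.

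If $(r,K)$ is exceptional, take $A=\{0,e_1,\dots,e_t,z\}\subseteq\Z_r^t\oplus\Z_2$, where $z$ generates $\Z_2$. The only coincidence among pairwise sums is $z+z=0+0$. So
\[
|A+A|=\binom{t+3}2-1=\frac{(t+1)(t+4)}2,\qquad\sigma(A)=\frac{t+3}2-\frac1{t+2}\le K.
\]
Since $|\spn A|=2r^t$, \eqref{dilute} gives the required bound.

Otherwise, let $(s,q)$ be admissible. As $(1,1)$ is admissible, it suffices to consider pairs with $2s-1\le q$. Let $H$ be a product of cyclic groups of prime order with $|H|=q$. Its exponent divides $r$.

There is $X\subseteq H$ with $|X|=s$ and $|X+X|\le2s-1$ (cf.\ \cite{EKP}). This holds for all $1\le s\le|H|$, by induction on $|H|$. Write $H=H'\times\Z_p$ and $s=a|H'|+s'$ with $1\le s'\le|H'|$. Choose such a set $X'\subseteq H'$ of size $s'$, and let $X=(H'\times\{0,\dots,a-1\})\cup(X'\times\{a\})$. Then $|X+X|\le2a|H'|+2s'-1$.

Now put $A=(\{0,e_1,\dots,e_{t-1}\}\times H)\cup(\{e_t\}\times X)\subseteq\Z_r^t\times H$. Then $|A|=tq+s$ and $|\spn A|=r^tq$. By admissibility,
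\[
|A+A|\le\frac{t(t+3)}2q+2s-1=(Kt+\tau)q+2s-1\le K|A|.
\]
Apply \eqref{dilute} and let $(2s-1)/q$ approach $\mu$.

\subsection*{The upper bound in Theorem~\ref{T2}}
By \eqref{simplex}, it suffices to consider sets with
\begin{equation}\label{big}
\sigma(A)\le K,\qquad\rho(A)\ge\frac{r^t}{t+1}.
\end{equation}
Assume $0\in A$ and put $G=\spn A$. Theorem~\ref{T3}(b) applies with $\eps=K^{-1/5}$ and gives a subgroup $H$. Let $B$ be the image of $A$ in $\bar G=G/H$. For $a\in B$, let $A_a$ be the part of $A$ in the coset $a$. Put
\[
N=|B|,\qquad\beta_a=1-\frac{|A_a|}{|H|},\qquad b=\sum_{a\in B}\beta_a.
\]
Then $|A|=(N-b)|H|$, $N=(2+o(1))K$ and $b=o(K)$. Therefore
\begin{equation}\label{Gbar}
|\bar G|=\rho(A)(N-b)>0.9\,r^t.
\end{equation}

\smallskip
\noindent\textbf{Step 1: a basic inequality.} Define
\[
c=\binom{N+1}2-|B+B|,\qquad D=|B+B|-\frac{|A+A|}{|H|},\qquad\gamma(a,a')=1-\frac{|A_a+A_{a'}|}{|H|}.
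\]
Then $D\le\sum\gamma(a,a')$, where the sum is over unordered pairs from $B$ with repetition allowed. Equality holds if $c=0$. We always have $\gamma(a,a')\le\min(\beta_a,\beta_{a'})$. By the pigeonhole principle, $\gamma(a,a')=0$ if $\beta_a+\beta_{a'}<1$. Let $\nu$ be the number of $a$ with $\beta_a\ge\frac12$. Then $\nu\le2b$ and
\begin{equation}\label{Dbound}
D\le\nu b\le2b^2\le Kb/2.
\end{equation}
The inequality $|A+A|\le K|A|$ reads $\binom{N+1}2-c-D\le K(N-b)$. Hence
\begin{equation}\label{basic}
0\le\frac{Kb}2\le Kb-D\le c+\frac N2(2K-N-1).
\end{equation}

\smallskip
\noindent\textbf{Step 2: $N$ is $t+1$ or $t+2$.}
Let $m$ be the minimal number of generators of $\bar G$. By \eqref{Gbar}, $t\le m\le N-1$. So $g:=N-1-m$ satisfies $0\le g=o(K)$. Let $f=N-|\{2a:a\in B\}|$. We claim that
\begin{equation}\label{coinc}
c\le f+8g^2.
\end{equation}

Choose a surjection $\psi:\bar G\to\F_p^m$. Since $\psi(B)$ affinely spans $\F_p^m$, the space of $\xi\in\F_p^B$ with $\sum\xi_a=0$ and $\sum\xi_a\psi(a)=0$ has dimension $g$. Consider its vectors with at most four nonzero entries, and let $Z\subseteq B$ be the union of their supports. Their span has a basis consisting of at most $g$ of them, so $|Z|\le4g$.

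Suppose that $a_1+a_2=a_3+a_4$ with all $a_i\in B$, $a_1\ne a_2$ and $\{a_1,a_2\}\ne\{a_3,a_4\}$. Then the two pairs are disjoint. The relation therefore gives one of the above vectors $\xi$, with $\xi_{a_1}=\xi_{a_2}=1$, and so $a_1,a_2\in Z$. Thus a sum of two distinct elements of $B$, not both in $Z$, has no other representation. Hence $|B+B|\ge\binom N2-\binom{4g}2+N-f$, which proves \eqref{coinc}.

Since $m\ge t>2K-3$ and $f\le N$, \eqref{basic} and \eqref{coinc} give
\[
g-1<N+1-2K\le\frac{2c}N\le2+\frac{16g^2}N=2+o(1)g.
\]
So $g=O(1)$ and $N=t+O(1)$.

If $r$ is odd, then $f=0$. If $r$ is even, the subgroup $2\bar G=\{2x:x\in\bar G\}$ is generated by $N-1-f$ elements of order dividing $r/2$. So
\begin{equation}\label{even}
|\bar G|=|\bar G/2\bar G|\,|2\bar G|\le2^{N-1}(r/2)^{N-1-f}=r^{N-1}(2/r)^f.
\end{equation}
Here $r\ge4$, so $2/r\le r^{-1/2}$, and \eqref{Gbar} forces $f=O(1)$. In both cases $c=O(1)$. Now \eqref{basic} gives $N+1\le2K+O(1/K)<t+4$. Thus $N\in\{t+1,t+2\}$.

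\smallskip
\noindent\textbf{Step 3: the case $N=t+2$.}
Here $2K<N+1$, so \eqref{basic} gives $c\ge1$ and $b=O(1/K)$. Hence $\nu=0$ and $D=0$. Also $N-b>t+1$, so $|\bar G|>r^t$ by \eqref{big}. Therefore $m=t+1$ and $g=0$, and \eqref{coinc} gives $f\ge c\ge1$. So $r$ is even. If $f\ge2$, then \eqref{even} would give $|\bar G|\le4r^{t-1}\le r^t$. Thus $f=c=1$ and $|\bar G|\le2r^t$.

It follows that $|A+A|=\frac12(t+1)(t+4)|H|$. Since $|A|\le(t+2)|H|$, we get $K\ge\frac{t+3}2-\frac1{t+2}$. So $(r,K)$ is exceptional, and
\[
\rho(A)\le\frac{K|G|}{|A+A|}\le\frac{4Kr^t}{(t+1)(t+4)},
\]
as required.

\smallskip
\noindent\textbf{Step 4: the case $N=t+1$.}
The nonzero elements of $B$ define a surjection $\Z_r^t\to\bar G$, which is an isomorphism by \eqref{Gbar}. So we may write $B=\{0,e_1,\dots,e_t\}$. As $r\ge3$,
\begin{equation}\label{step4}
c=0,\qquad\rho(A)=\frac{r^t}{t+1-b}=(1+o(1))\frac{r^t}t.
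\end{equation}
If $(r,K)$ is exceptional, the value in Theorem~\ref{T2} is $(2+o(1))r^t/t$, and we are done. So assume that it is not exceptional. Since $\binom{t+2}2=Kt+\tau+1$, the inequality $|A+A|\le K|A|$ becomes
\begin{equation}\label{tau}
\tau+1-D\le K(1-b).
\end{equation}
Together with \eqref{Dbound}, this gives in turn $b\le2$, $D\le8$ and $b\le1+8/K$.

\emph{We claim that $b<1$.} Suppose not. Then
\begin{equation}\label{Dlarge}
D\ge1+\tau+K(b-1)>b.
\end{equation}
Since $D\le\nu b$ and $\nu\le2b<3$, we have $\nu=2$. Let $x,y$ be the two elements with $\beta_x,\beta_y\ge\frac12$. Both $\beta_x$ and $\beta_y$ are $\frac12+O(1/K)$, and the other $\beta_a$ have sum $b'\le b-1$. Hence
\begin{equation}\label{three}
D\le\gamma(x,x)+\gamma(x,y)+\gamma(y,y)+2b'.
\end{equation}
The right side is at most $\frac32(b-b')+2b'\le\frac32+2(b-1)$. Comparing with \eqref{Dlarge} gives $\tau\le\frac12$. That is, $K\ge\frac{t+3}2-\frac1{2t}\ge\frac{t+3}2-\frac1{t+2}$. Since $(r,K)$ is not exceptional, $r$ is odd.

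For $a,a'\in\{x,y\}$, let $q$ be the index in $H$ of the stabiliser of $A_a+A_{a'}$. Then $q$ is odd. If $q=1$, then $\gamma(a,a')=0$. If $q=3$, each summand meets at least two cosets of the stabiliser, and Kneser's theorem again gives $\gamma(a,a')=0$. If $q\ge5$, Kneser's theorem gives $\gamma(a,a')\le\frac15+O(1/K)$. So \eqref{three} gives $D\le\frac35+O(1/K)$, contradicting \eqref{Dlarge}. This proves the claim.

Now choose $x\in B$ with $\beta_x$ maximal. Since $b<1$, every pair other than $(x,x)$ has $\beta_a+\beta_{a'}<1$. So $D=\gamma(x,x)$. Let $q$ be the index in $H$ of the stabiliser of $A_x+A_x$, and let $s$ be the number of cosets of this stabiliser that meet $A_x$. Then $q$ divides a power of $r$, and Kneser's theorem gives $1-D\ge(2s-1)/q$. Also $1-b\le1-\beta_x\le s/q$. By \eqref{tau}, $\tau q+2s-1\le Ks$. So $(s,q)$ is admissible, and $1-D\ge\mu$. Finally,
\[
\rho(A)\le\frac{K|G|}{|A+A|}=\frac{Kr^t}{\frac12t(t+3)+1-D}\le\frac{2Kr^t}{t(t+3)+2\mu}.
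\]
This proves Theorem~\ref{T2}.\qed

\subsection*{Proof of Theorem~\ref{T1} for $K\ge K_0$}
Part (a) follows from \eqref{simplex} and Theorem~\ref{T2} when $r\ge3$, and from \cite{EZ} when $r=2$.

For (b), suppose that $\sigma(A)\le K$ and
\begin{equation}\label{target}
\rho(A)\ge\frac{r^{2K-2}}{2K-1}=\frac{r^{t+\theta}}{t+1+\theta}.
\end{equation}
It suffices to show that $\theta=0$ and that $A$ is a coset simplex of dimension $t$. As $r^\theta\ge1+\theta$, condition \eqref{big} holds.

If $(r,K)$ is exceptional, then $r^\theta\ge4-o(1)$, whereas $F(r,K)=(2+o(1))r^t/t$. This contradicts \eqref{target}. So $(r,K)$ is not exceptional, and $N=t+1$ by Steps 2 and 3. Then \eqref{basic} gives $Kb\le N\theta$, so $b\le2\theta$. By \eqref{step4} and \eqref{target},
\[
r^\theta\le\frac{t+1+\theta}{t+1-2\theta}\le1+\theta.
\]
Since $r\ge3$, this forces $\theta=0$. Then $b=0$, and $A$ is a coset simplex of dimension $t$.\qed

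\section{Proof of Theorem~\ref{T1} for bounded $K$}

We need an asymmetric form of Freiman's lemma, with a gap away from the case of equality.

\begin{lemma}\label{real}
Let $S\subseteq\R^m$ be finite, of affine dimension $d$, and let $\emptyset\ne T\subseteq S$. If $T=S$ and $|S|=d+1$, then $|T+S|=\frac{d+2}2|T|$. In every other case,
\[
|T+S|\ge\Big(\frac{d+2}2+\frac1{2d+4}\Big)|T|.
\]
\end{lemma}

\begin{proof}
The first statement is clear, and it covers $d=0$. Let $d\ge1$, and let $d'$ be the affine dimension of $T$. Freiman's lemma says that
\[
|T+T|\ge\frac{d'+2}2|T|+\frac{d'}2(|T|-d'-1).
\]
If $d'<d$, then $S$ meets at least $d-d'$ other translates of the affine hull of $T$. So $|T+S|\ge|T+T|+(d-d')|T|\ge\frac{d+3}2|T|$. If $d'=d$ and $|T|\ge d+2$, then the last term in the display is at least $|T|/(2d+4)$.

In the remaining case, $T$ is an affine basis of the affine hull of $S$, and there is $y\in S\setminus T$. Suppose that $y+T\subseteq T+T$. Then $y$ has integer barycentric coordinates with respect to $T$. As $y\notin T$, its coordinate at some $v\in T$ is negative. For $v'\in T\setminus\{v\}$ we then have $y+v'\notin T+T$, a contradiction. So $|T+S|\ge|T+T|+1$, which suffices because $|T|=d+1$.
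\end{proof}

Let $K<K_0$ and $\sigma(A)\le K$. Constants depending on $K_0$ are absolute. Apply the $2$-proper Green--Ruzsa theorem. After translating $A$, we obtain a subgroup $H_0$ with $|H_0|=O(|A|)$ and a set $\tilde A\subseteq H_0\times\Z^m$ such that the homomorphism $(h,n)\mapsto h+\sum n_iv_i$ maps $\tilde A$ bijectively onto $A$, and $\tilde A+\tilde A$ bijectively onto $A+A$.

Let $S$ be the projection of $\tilde A$ to $\Z^m$, and let $d$ be its affine dimension. The group $\spn S$ is generated by $d$ elements, so
\begin{equation}\label{rank}
|\spn A|\le r^d|H_0|=O(r^d|A|).
\end{equation}
By \eqref{level2} and Lemma~\ref{real}, $(d+2)/2\le K$. So $d\le t$, and this completes the proof of part (a).

For (b), we may assume that $r$ is larger than a suitable absolute constant. Suppose again that \eqref{target} holds. By \eqref{rank}, $r^{t+\theta-d}=O(1)$. Hence $d=t$ and $\theta=O(1/\log r)$. Let $T_s\subseteq S$ be the level sets of $\tilde A$. By \eqref{level},
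\[
\sum_s\Big(|T_s+S|-\frac{t+2}2|T_s|\Big)\le\frac\theta2|A|.
\]
By Lemma~\ref{real}, the level sets that are not in the equality case of that lemma have total size $O(\theta|A|)$, which is less than $|A|$. Therefore $S$ consists of $t+1$ affinely independent points. Moreover, if $A_0,\dots,A_t$ are the fibres of $\tilde A$ and $w=\min_i|A_i|$, then
\[
|A|=(1+O(\theta))(t+1)w.
\]

The $\binom{t+2}2$ sets $A_i+A_j$ with $i\le j$ are disjoint, and each has size at least $w$. Their total size is at most $K|A|=(1+O(\theta))\binom{t+2}2w$. As $t=O(1)$, each has size $(1+O(\theta))w$. By Kneser's theorem, $A_0+A_0$ is a single coset of a subgroup $H\le H_0$, with $|H|=(1+O(\theta))w$. So $A_0$ lies in one coset of $H$. Since $|A_0+A_j|<2|A_0|$, so does each $A_j$.

Thus $A$ is covered by $t+1$ cosets of $H$, and
\[
\rho(A)\le\frac{r^t|H|}{|A|}\le(1+O(\theta))\frac{r^t}{t+1}.
\]
With \eqref{target}, this gives $1+\theta\log r\le r^\theta\le1+O(\theta)$. For large $r$ it follows that $\theta=0$. All the error terms above then vanish, so $|H|=w$ and $A$ is a union of $t+1$ cosets of $H$. Finally, \eqref{target} forces $\spn A/H\cong\Z_r^t$. So $A$ is a coset simplex of dimension $t$, and Theorem~\ref{T1} is proved.\qed

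\end{document}
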